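\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathcal{E}_\theta}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\As}{\mathcal{A}_{\rm sym}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textbf{Claim #1.}}

\begin{document}

\title[All minimizers of the elastic Alt-Caffarelli problem]{All minimizers of the Alt-Caffarelli problem for elastic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alt-Caffarelli problem, elastic energy, symmetrization, uniqueness, obstacle problem}

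\begin{abstract}
We determine all minimizers of the Alt-Caffarelli problem for elastic graphs, for every weight and every boundary height, without assuming symmetry. For each weight there is a critical height, given by an explicit system of two equations. Up to and including this height there is exactly one nonconstant minimizer, and above it there is none. This yields the optimal version of a nonexistence theorem of M\"uller and covers the borderline weight. Symmetry of minimizers follows from a symmetrization that lowers the bending energy of arbitrary graphs. The same tool removes the smallness assumption from the known symmetry results for the elastic obstacle problem.
\end{abstract}

\maketitle

\section{Introduction}

For a weight $\theta>0$ and a height $h>0$ we consider the \textit{elastic Alt-Caffarelli energy}
\[
 \E(u):=\B(u)+\theta|\{u>0\}|,\qquad \B(u):=\int_{\mathrm{graph}(u)}\kappa^2\dd\mathbf{s}=\int_0^1\frac{u''(x)^2}{(1+u'(x)^2)^{5/2}}\dd x,
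\]
on the set
\[
 \A(h):=\{u\in W^{2,2}(0,1):u(0)=u(1)=h\}.
\]
We call $u$ \textit{symmetric} if $u=u(1-\cdot)$, and we write $\As(h)$ for the symmetric elements of $\A(h)$. Problems of this kind were introduced by Dipierro, Karakhanyan and Valdinoci \cite{DKV}. The functional is neither convex nor coercive, and the relevant energy level is expressed through
\[
 g(q):=(1+q^2)^{-5/4},\qquad G(q):=\int_0^q g(r)\dd r,\qquad c_0:=\int_{\mathbb R}g(r)\dd r\approx 2.396.
\]

The closest earlier work is the recent article \cite{Mu26} by M\"uller, who minimizes in $\As(h)$. He proves that a minimizer exists if $\theta<c_0^2$ or if $h$ is small. For $\theta>c_0^2$ he proves that none exists once $h$ exceeds
\begin{equation}\label{eq:hM}
 h_{\rm M}(\theta):=\sup_{b,s>0}\frac{1}{\sqrt{\theta+b}}\int_{\theta/(\theta+b)}^1\frac{s^2y\,g(sy)}{\sqrt{1-y}}\dd y .
\end{equation}
He also shows that a nonconstant minimizer is strictly convex and consists of three elasticae. Three questions are left open in \cite{Mu26}.
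\begin{itemize}
 \item[(Q1)] What is the optimal height threshold? Is it $h_{\rm M}(\theta)$?
 \item[(Q2)] What happens for $\theta=c_0^2$?
 \item[(Q3)] Are minimizers in $\A(h)$ symmetric if neither $\theta$ nor $h$ is small?
\end{itemize}
Uniqueness is not decided there either. We settle all of these points.

\begin{theorem}[Classification of minimizers]\label{thm1}
For every $\theta>0$ there are a number $h_*(\theta)>0$ and symmetric, strictly convex, sign-changing functions $u_{\theta,h}\in\A(h)$, $0<h\le h_*(\theta)$, such that the minimizers of $\E$ in $\A(h)$ are exactly the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & $h<h_*(\theta)$ & $h=h_*(\theta)$ & $h>h_*(\theta)$\\ \hline
 $\theta\le c_0^2$ & $u_{\theta,h}$ & $u_{\theta,h}$ and the constant $h$ & the constant $h$\\
 $\theta> c_0^2$ & $u_{\theta,h}$ & $u_{\theta,h}$ & none
\end{tabular}
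\end{center}
The infimum is less than $\min\{\theta,c_0^2\}$ if $h<h_*(\theta)$, and equal to $\min\{\theta,c_0^2\}$ otherwise. Minimization in $\As(h)$ gives the same infimum and the same minimizers.
\end{theorem}

The functions $u_{\theta,h}$ are given by quadratures, see \eqref{eq:U}. To state the value of $h_*(\theta)$, let $s>0$ and $\tau\in(0,1)$, and put
\begin{equation}\label{eq:W}
 p:=\tau s,\qquad W(q):=\frac{s-\max\{q,p\}}{p}\quad(0\le q\le s).
\end{equation}
The parameters $s$ and $p$ will be the absolute values of the slope at the boundary and at the free boundary. We define four functions of $(s,\tau)$ by
\begin{equation}\label{eq:LKPH}
\begin{aligned}
 L&:=\int_0^s\frac{g(q)}{\sqrt{W(q)}}\dd q, &\qquad K&:=\int_0^s g(q)\sqrt{W(q)}\dd q,\\
 P&:=\int_p^s\frac{g(q)}{\sqrt{W(q)}}\dd q, &\qquad H&:=\int_p^s\frac{q\,g(q)}{\sqrt{W(q)}}\dd q .
\end{aligned}
\end{equation}

\begin{theorem}[Optimal threshold]\label{thm2}
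Let $\theta>0$.
\begin{itemize}
 \item[(i)] The system
 \begin{equation}\label{eq:system}
  2L(s,\tau)=\sqrt\theta,\qquad 2\sqrt\theta\,\big(K(s,\tau)+P(s,\tau)\big)=\min\{\theta,c_0^2\}
 \end{equation}
 has exactly one solution $(s_*,\tau_*)\in(0,\infty)\times(0,1)$. It satisfies $s_*<2$, $\tau_*>\frac12$ and
 \[
  h_*(\theta)=\frac{H(s_*,\tau_*)}{\sqrt\theta}<h_{\rm M}(\theta).
 \]
 \item[(ii)] The function $h_*$ is strictly increasing on $(0,c_0^2]$ and strictly decreasing on $[c_0^2,\infty)$.
 \item[(iii)] For $\theta\ge c_0^2$ one has
 \[
  \frac{C_\infty}{\theta+c_0^2}<h_*(\theta)<\frac{C_\infty}{\theta},\qquad\text{where } C_\infty:=\max_{\sigma>0}\frac\sigma2\big(c_0^2-4G(\sigma)^2\big).
 \]
 \item[(iv)] With $\tau_0:=\frac18(\sqrt{33}-1)$ one has
 \[
  \lim_{\theta\to0}\frac{h_*(\theta)}{\sqrt\theta}=C_0:=\frac{(2+\tau_0)(1-\tau_0)^{3/2}}{6\sqrt{\tau_0}\,(2-\tau_0)^2}.
 \]
\end{itemize}
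\end{theorem}

The bound $h_{\rm M}(\theta)$ is a constant multiple of $\theta^{-1/2}$. Thus it is never optimal, and the true threshold decays at the faster rate $\theta^{-1}$. For orientation, $C_\infty\approx1.87$, $C_0\approx0.074$ and $\max h_*=h_*(c_0^2)\approx0.23$. No proof below relies on numerical approximation.

We now turn to (Q3). The known symmetry results in this area go back to Talenti's comparison principle \cite{Ta}. For the linear biharmonic Alt-Caffarelli problem see \cite{GM}. For the bending energy, a nonlinear version was developed in \cite[Section 6]{Mu21} and \cite[Section 4.2]{DMOY}, and it requires smallness of the data. The following theorem has no such restriction.

\begin{theorem}[Symmetrization]\label{thm3}
Let $h\in\mathbb R$ and $u\in\A(h)$. There is a convex function $\tilde u\in\As(h)$ such that
\begin{itemize}
 \item[(i)] $\B(\tilde u)\le\B(u)$, with strict inequality unless $u$ is convex and symmetric;
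 \item[(ii)] $|\{\tilde u>t\}|\le|\{u>t\}|$ for all $t\in\mathbb R$;
 \item[(iii)] $\tilde u\le\max\{u,u(1-\cdot)\}$ on $[0,1]$.
\end{itemize}
\end{theorem}

As in Steiner symmetrization \cite{PS}, we compare the two branches of a convex graph at equal heights. However, we do not average their positions. We average a nonlinear function of their slopes, chosen so that $\B$ becomes a Dirichlet integral. The resulting curve may be too narrow, and a horizontal segment at its lowest point fills the gap at no cost.

Theorem \ref{thm3} also applies to the \textit{obstacle problem} of Dall'Acqua and Deckelnick \cite{DD}. There, symmetry of minimizers was known for sufficiently small obstacles, see \cite{Mu21,DMOY} and the survey \cite[Section 2]{Yo25}.

\begin{corollary}[Obstacle problem]\label{cor:obstacle}
Let $\psi:[0,1]\to\mathbb R$ be symmetric and $M(\psi):=\{u\in\A(0):u\ge\psi\}$. The infimum of $\B$ over $M(\psi)$ equals the infimum over the symmetric elements of $M(\psi)$, and every minimizer in $M(\psi)$ is symmetric. If in addition $\psi$ is affine on $[0,\frac12]$ and $\psi(0)<0<\psi(\frac12)<\frac2{c_0}$, then $\B$ has exactly one minimizer in $M(\psi)$.
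\end{corollary}

Section \ref{sec:prelim} collects properties of the auxiliary functions and two known facts on existence. Theorem \ref{thm3} and Corollary \ref{cor:obstacle} are proved in Section \ref{sec:sym}. In Section \ref{sec:descr} we show that all nonconstant minimizers lie on one curve of candidates. Section \ref{sec:threshold} shows that the height is strictly monotone along the low-energy part of this curve, which gives Theorems \ref{thm1} and \ref{thm2}. We include short proofs of the facts taken from \cite{DD,Mu26}, so that Theorems \ref{thm1}--\ref{thm3} do not depend on these articles.

\section{Preliminaries and previous work}\label{sec:prelim}

\subsection{Auxiliary functions}
The function $G$, used in this context since \cite{DG}, is an odd diffeomorphism from $\mathbb R$ onto $(-\frac{c_0}2,\frac{c_0}2)$, and
\[
 \B(u)=\int_0^1|(G\circ u')'|^2\dd x .
\]
The function $g$ is convex on $[1,\infty)$. We will also use
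\[
 m(q):=-\frac{q\,g'(q)}{g(q)}=\frac{5q^2}{2(1+q^2)},
\]
which is strictly increasing on $[0,\infty)$ with $m(0)=0$ and $m(2)=2$.

Along with $p=\tau s$ we always write
\[
 \delta:=1-\tau,\qquad b:=\delta/\tau .
\]
Thus $W=b$ on $[0,p]$ and $0\le W\le b$ on $[0,s]$. The substitution $q=sy$ gives
\begin{equation}\label{eq:yform}
 L=\sqrt\tau\,s\int_0^1\frac{g(sy)}{\sqrt{1-\max\{y,\tau\}}}\dd y=\frac{G(p)}{\sqrt b}+P,\qquad
 H=\sqrt\tau\,s^2\int_\tau^1\frac{y\,g(sy)}{\sqrt{1-y}}\dd y .
\end{equation}
Substituting $q=s(1-\delta t)$ on $[p,s]$, one sees that $L,K,P,H$ are smooth on $(0,\infty)\times(0,1)$. Replacing $g$ by its upper bound $1$ yields
\begin{equation}\label{eq:linear}
\begin{aligned}
 L&\le\frac{s\sqrt\tau(2-\tau)}{\sqrt\delta},&\qquad L-P&\le\frac{s\tau^{3/2}}{\sqrt\delta},\\
 K&\le\frac{s\sqrt\delta(2+\tau)}{3\sqrt\tau},&\qquad H&\le\frac23s^2\sqrt{\tau\delta}\,(2+\tau).
\end{aligned}
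\end{equation}
In each of these inequalities, the left side is at least $g(s)$ times the right side.

\begin{lemma}\label{lem:identities}
On $(0,\infty)\times(0,1)$ one has
\begin{equation}\label{eq:identities}
 \tau\,\partial_\tau L>\frac L2\qquad\text{and}\qquad \mathrm d(K+P)=-b\dd L+\frac1p\dd H .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:yform} we have $\partial_\tau(L/\sqrt\tau)=\frac12\delta^{-3/2}G(p)>0$, which is the first assertion.

For the second one we use $(b,p)\in(0,\infty)^2$ as coordinates, so that $s=p(1+b)$ and
\[
 K=\int_0^\infty g(q)\Big(b-\big(\tfrac qp-1\big)_+\Big)_+^{1/2}\dd q .
\]
For fixed $q$, the integrand is nondecreasing and locally absolutely continuous in each of the variables $b$ and $p$. By Tonelli's theorem and the continuity of $L$ and $H$ we may therefore differentiate under the integral sign. This gives $\partial_bK=L/2$ and $\partial_pK=H/(2p^2)$. Moreover, writing $\sqrt W=W/\sqrt W$ shows that $K=bL-H/p+P$. Hence $K+P=2K-bL+H/p$ and
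\[
 \mathrm d(K+P)=L\dd b+\frac H{p^2}\dd p-L\dd b-b\dd L+\frac1p\dd H-\frac H{p^2}\dd p=-b\dd L+\frac1p\dd H.\qedhere
\]
\end{proof}

\subsection{Basic existence theory}
The next two statements are \cite[Propositions 2.1 and 2.3]{Mu26}, which adapt arguments from \cite{DD}.

\begin{prop}\label{prop:upper}
For every $\sigma>2h$ there is $v_\sigma\in\As(h)$ with
\begin{equation}\label{eq:vsigma}
 \E(v_\sigma)=\frac{4G(\sigma)^2}{1-2h/\sigma}+\frac{2\theta h}{\sigma}.
\end{equation}
Moreover, $\inf_{\As(h)}\E\le\min\{\theta,c_0^2\}$.
\end{prop}

\begin{proof}
Let $v_\sigma(0)=h$, and let $G\circ v_\sigma'$ be the continuous function that equals $-G(\sigma)$ on $[0,\frac h\sigma]$, equals $G(\sigma)$ on $[1-\frac h\sigma,1]$ and is affine in between. Then $v_\sigma$ is symmetric, $\{v_\sigma\le0\}=[\frac h\sigma,1-\frac h\sigma]$, and \eqref{eq:vsigma} holds. This energy tends to $c_0^2$ as $\sigma\to\infty$, while the constant function $h$ has energy $\theta$.
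\end{proof}

\begin{prop}\label{prop:exist}
If $\inf_{\As(h)}\E<c_0^2$, then this infimum is attained.
\end{prop}

\begin{proof}
Take a minimizing sequence $(u_n)$ with $\E(u_n)\le c^2$, where $0<c<c_0$, and set $z_n:=G\circ u_n'$. Then $\|z_n'\|_{L^2}\le c$ and, by symmetry, $2|z_n(x)|=|z_n(1-x)-z_n(x)|\le c$. A subsequence converges weakly in $W^{1,2}(0,1)$ and uniformly to some $z$ with $|z|\le \frac c2<\frac{c_0}2$. Along it, $u_n$ converges in $C^1([0,1])$ to $u(x):=h+\int_0^xG^{-1}(z)$, and $u\in\As(h)$. We have $\B(u)=\|z'\|_{L^2}^2\le\liminf\B(u_n)$, and Fatou's lemma gives $|\{u>0\}|\le\liminf|\{u_n>0\}|$. So $u$ is a minimizer.
\end{proof}

\section{Symmetry of minimizers}\label{sec:sym}

We first pass to the convex envelope. This step is due to \cite[Lemma 2.1]{DD}.

\begin{lemma}\label{lem:envelope}
Let $h\in\mathbb R$ and $u\in\A(h)$, and let $w$ be the largest convex function on $[0,1]$ with $w\le u$. Then $w\in\A(h)$ and $\B(w)\le\B(u)$, with equality only if $w=u$.
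\end{lemma}

\begin{proof}
Since $h-\|u'\|_\infty\min\{x,1-x\}\le w(x)\le u(x)$, the function $w$ is continuous on $[0,1]$ with $w(0)=w(1)=h$. It is affine on each component of the complement of the closed set $C:=\{w=u\}$. At a point $x\in C\cap(0,1)$ every supporting line of $w$ touches $u$ from below, so $w'(x)$ exists and equals $u'(x)$. Hence $w$ is differentiable on $(0,1)$.

Let $0<x<y<1$. If $[x,y]\cap C=\emptyset$, then $w'(x)=w'(y)$. Otherwise, let $\bar x$ and $\bar y$ be the first and the last point of $[x,y]\cap C$. Then
\[
 0\le w'(y)-w'(x)=u'(\bar y)-u'(\bar x)\le\int_x^y|u''|.
\]
Thus $w\in W^{2,2}(0,1)$ and $0\le w''\le|u''|$ almost everywhere. Since $w''=0$ outside $C$,
\[
 \B(w)=\int_Cg(w')^2w''^2\dd x\le\int_Cg(u')^2u''^2\dd x\le\B(u).
\]
In the case of equality, $u-w$ is affine on each component of $[0,1]\setminus C$ and vanishes at its endpoints. Therefore $u=w$.
\end{proof}

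The symmetrization is built from the function
\[
 \Gamma(q):=\int_0^q\sqrt r\,g(r)\dd r\qquad(q\ge0),
\]
which is strictly increasing and has a smooth inverse away from $0$. The key observation is that
\begin{equation}\label{eq:convex}
 1/\Gamma^{-1}\ \text{ is convex on the whole interval }\Gamma((0,\infty)).
\end{equation}
Indeed, its derivative at $\Gamma(q)$ equals $-1/(q^{5/2}g(q))=-(1+q^{-2})^{5/4}$, which increases with $q$.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem:envelope} it suffices to treat convex $u$, since (ii) and (iii) persist when $u$ is replaced by a larger function. If $u$ is constant, take $\tilde u:=u$. Otherwise $y_0:=\min u<h$ and $\{u=y_0\}=[\ell_1,1-\ell_2]$ with $\ell_1,\ell_2>0$. Consider the two branches
\[
 u_1:=u|_{[0,\ell_1]},\qquad u_2:=u(1-\cdot)|_{[0,\ell_2]}.
\]
They satisfy $u_i'<0$ on $[0,\ell_i)$ and $u_i'(\ell_i)=0$. Let $X_i:[y_0,h]\to[0,\ell_i]$ be the inverse of $u_i$, and let $q_i:=-u_i'\circ X_i$. The function $q_i$ is continuous and nondecreasing with $q_i(y_0)=0$. On $(y_0,h]$ it is positive and locally absolutely continuous, because $X_i$ is a $C^1$-diffeomorphism there. We have
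\begin{equation}\label{eq:Xi}
 X_i(y)=\int_y^h\frac{\mathrm d\eta}{q_i(\eta)},\qquad X_1(y)+X_2(y)=|\{u>y\}|\qquad(y_0\le y\le h).
\end{equation}

\claim{1} $\displaystyle\B(u)=\sum_{i=1}^2\int_{y_0}^h|(\Gamma\circ q_i)'|^2\dd y$.
\smallskip

Almost everywhere we have $q_i'=(u_i''\circ X_i)/q_i$, hence
\[
 |(\Gamma\circ q_i)'|^2=g(q_i)^2\,(u_i''\circ X_i)^2/q_i .
\]
The claim follows from the substitution $y=u_i(x)$, since the flat part of $u$ carries no energy.

Now define $\tilde q$ and $\tilde X$ on $[y_0,h]$ by
\[
 \Gamma(\tilde q(y))=\frac{\Gamma(q_1(y))+\Gamma(q_2(y))}2,\qquad \tilde X(y):=\int_y^h\frac{\mathrm d\eta}{\tilde q(\eta)} .
\]
The function $\tilde q$ has all the properties listed above for $q_i$. By \eqref{eq:convex} we have $2/\tilde q\le1/q_1+1/q_2$ on $(y_0,h]$, so \eqref{eq:Xi} yields
\begin{equation}\label{eq:width}
 2\tilde X(y)\le|\{u>y\}|\le1\qquad(y_0\le y\le h).
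\end{equation}
In particular $\ell:=\tilde X(y_0)\le\frac12$. Set $\tilde u:=\tilde X^{-1}$ on $[0,\ell]$ and $\tilde u:=y_0$ on $[\ell,\frac12]$, and extend $\tilde u$ symmetrically to $[0,1]$.

\claim{2} $\tilde u$ is convex, belongs to $\As(h)$ and satisfies (i).
\smallskip

On $[0,\ell)$ the derivative $\tilde u'=-\tilde q\circ\tilde u$ is nondecreasing and locally absolutely continuous, and it tends to $0$ at $\ell$. So $\tilde u$ is convex and of class $C^1$ on $[0,1]$. The substitution from Claim 1 gives
\[
 2\int_0^\ell g(\tilde u')^2\tilde u''^2\dd x=2\int_{y_0}^h|(\Gamma\circ\tilde q)'|^2\dd y=\B(u)-\frac12\int_{y_0}^h\big|(\Gamma\circ q_1-\Gamma\circ q_2)'\big|^2\dd y .
\]
As $\tilde u'$ is bounded, this shows that $\tilde u\in W^{2,2}(0,1)$ and $\B(\tilde u)\le\B(u)$. If equality holds, then $\Gamma\circ q_1-\Gamma\circ q_2$ is constant, and it vanishes at $y_0$. Then $q_1=q_2$, so $X_1=X_2$ and $u$ is symmetric.

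\claim{3} $\tilde u$ satisfies (ii) and (iii).
\smallskip

For $t\in[y_0,h]$, property (ii) is \eqref{eq:width}. For other $t$ both measures coincide. Now let $x\in[0,\frac12)$ and $t:=\max\{u(x),u(1-x)\}$. By convexity $u\le t$ on $[x,1-x]$, so $|\{\tilde u>t\}|\le2x$. Since $\tilde u$ is symmetric, continuous and nonincreasing on $[0,\frac12]$, this forces $\tilde u(x)\le t$. Symmetry and continuity extend the inequality to all of $[0,1]$.
\end{proof}

Properties (i) and (ii) give $\E(\tilde u)<\E(u)$ unless $u$ is convex and symmetric. We record the consequence.

\begin{corollary}\label{cor:sym}
For all $\theta,h>0$, the energy $\E$ has the same infimum and the same minimizers in $\A(h)$ and in $\As(h)$. Every minimizer is convex.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:obstacle}]
Let $u\in M(\psi)$. Apply Theorem \ref{thm3} to $-u$ and let $v$ be the negative of the resulting function. Then $v$ is symmetric and $v\ge\min\{u,u(1-\cdot)\}\ge\psi$. Moreover $\B(v)\le\B(u)$, with strict inequality if $u$ is not symmetric. This proves the first assertion. Under the additional assumptions on $\psi$, Miura \cite{Mi} and Yoshizawa \cite{Yo21} proved that $\B$ has exactly one minimizer among the symmetric elements of $M(\psi)$. The second assertion follows.
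\end{proof}

\section{Description of minimizers}\label{sec:descr}

From now on, a \textit{minimizer} is a minimizer of $\E$ in $\A(h)$. By Corollary \ref{cor:sym} it is convex and symmetric, hence nonincreasing on $[0,\frac12]$ with $u'(\frac12)=0$.

\subsection{The free boundary and a first integral}
The two propositions of this subsection are contained in \cite[Section 3]{Mu26}. The scaling argument in the first one is M\"uller's. For the second one we vary $G\circ u'$ directly, which avoids the measure-valued Euler-Lagrange equation.

\begin{prop}\label{prop:nonflat}
Let $u$ be a nonconstant minimizer. Then there is $a\in(0,\frac12)$ such that $u>0$ on $[0,a)$, $u<0$ on $(a,\frac12]$ and $u'(a)<0$.
\end{prop}

\begin{proof}
Since $\B(u)>0$ and $\E(u)\le\theta$, we have $|\{u>0\}|<1$. So $u$ has a first zero $a\in(0,\frac12)$, and $|\{u>0\}|=2a$. It remains to exclude $u'(a)=0$.

In that case $u=0$ on $[a,\frac12]$. For $1<\lambda<\frac1{2a}$ set $u_\lambda(x):=h+\lambda(u(x/\lambda)-h)$ on $[0,\frac12]$ and extend symmetrically. Then $u_\lambda\in\A(h)$ and $\B(u_\lambda)=\B(u)/\lambda<\B(u)$. Because $u(a)=u'(a)=0$,
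\[
 u_\lambda(a)=-(\lambda-1)h+o(\lambda-1)\qquad\text{as }\lambda\downarrow1 .
\]
As $u_\lambda$ is nonincreasing on $[0,\frac12]$, we get $|\{u_\lambda>0\}|\le2a$ for $\lambda$ close to $1$. This contradicts minimality.
\end{proof}

\begin{prop}\label{prop:integral}
Let $u$ and $a$ be as in Proposition \ref{prop:nonflat}. Put $q:=-u'$, $s:=q(0)$ and $p:=q(a)$. Then $0<p<s$, the function $q$ is strictly decreasing and of class $C^1$ on $[0,\frac12]$, and with $W$ as in \eqref{eq:W},
\begin{equation}\label{eq:ODE}
 g(q)\,q'=-\sqrt{\theta\,W(q)}\qquad\text{on }[0,\tfrac12].
\end{equation}
\end{prop}

\begin{proof}
Let $z:=G\circ q$, and let $\zeta\in C^\infty([0,\frac12])$ with $\zeta(\frac12)=0$. For small $|t|$ define
\[
 u_t(x):=h-\int_0^xG^{-1}(z+t\zeta)\qquad(0\le x\le\tfrac12).
\]
Since $u_t'(\frac12)=0$, the symmetric extension of $u_t$ lies in $\A(h)$. By Proposition \ref{prop:nonflat} and the implicit function theorem, $u_t$ has exactly one zero $a(t)$ in $[0,\frac12]$, and $a'(0)=-\frac1p\int_0^a\zeta/g(q)\dd x$. Hence
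\[
 \E(u_t)=2\int_0^{1/2}(z'+t\zeta')^2\dd x+2\theta a(t).
\]
The derivative at $t=0$ vanishes, so that
\[
 2\int_0^{1/2}z'\zeta'\dd x=\frac\theta p\int_0^a\frac{\zeta}{g(q)}\dd x=-\int_0^{1/2}F\zeta'\dd x,\qquad F(x):=\frac\theta p\int_0^{\min\{x,a\}}\frac1{g(q)} .
\]
As $\zeta'$ is an arbitrary smooth function, $2z'=-F$. Thus $z'$ is continuous, vanishes at $0$, is negative on $(0,\frac12]$ and is constant on $[a,\frac12]$. On $(0,a)$ we have
\[
 (z'^2)'=-z'F'=-\frac\theta p\,q' .
\]
Integration gives $z'^2=\frac\theta p(s-\max\{q,p\})$ on $[0,\frac12]$. Since $z'=g(q)q'$, this is \eqref{eq:ODE}.
\end{proof}

\subsection{The curve of candidates}
Fix $\theta>0$. For every $s>0$ the function $\tau\mapsto L(s,\tau)$ has positive derivative by Lemma \ref{lem:identities}. It tends to $0$ as $\tau\to0$ by \eqref{eq:linear}, and to $\infty$ as $\tau\to1$ because $L\ge G(s)/\sqrt b$. Hence the equation
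\begin{equation}\label{eq:length}
 2L(s,\tau)=\sqrt\theta
\end{equation}
has a unique solution $\tau=\tau(s)$, which depends smoothly on $s$. With this value of $\tau$ we set
\[
 \hh(s):=\frac{H(s,\tau(s))}{\sqrt\theta},\qquad \ee(s):=2\sqrt\theta\,(K+P)(s,\tau(s)).
\]
By \eqref{eq:length}, the function
\[
 \xi(r):=\frac1{\sqrt\theta}\int_r^s\frac{g(q)}{\sqrt{W(q)}}\dd q
\]
is a decreasing bijection from $[0,s]$ onto $[0,\frac12]$. Its inverse is of class $C^1$ and solves \eqref{eq:ODE}. We define the \textit{candidate} $U_s$ as the symmetric function with
\begin{equation}\label{eq:U}
 U_s(x):=\int_x^{\xi(p)}\xi^{-1}(\eta)\dd\eta\qquad(0\le x\le\tfrac12).
\end{equation}
It is strictly convex and of class $C^2$, and it changes sign at $\xi(p)$ and $1-\xi(p)$.

\begin{prop}\label{prop:candidates}
For every $s>0$ one has $U_s\in\As(\hh(s))$ and $\E(U_s)=\ee(s)$. Every nonconstant minimizer equals $U_s$ for some $s>0$. Moreover, $\hh(s)\to0$ and $\ee(s)\to0$ as $s\to0$, and
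\begin{equation}\label{eq:eprime}
 \ee'(s)=\frac{2\theta}{s\,\tau(s)}\,\hh'(s).
\end{equation}
\end{prop}

\begin{proof}
The substitution $x=\xi(q)$ gives $U_s(0)=H/\sqrt\theta$ and, by \eqref{eq:ODE}, $\B(U_s)=2\sqrt\theta K$. Also $|\{U_s>0\}|=2\xi(p)=2P/\sqrt\theta$. This proves the first assertion.

Let $u$ be a nonconstant minimizer, take $q,s,p$ from Proposition \ref{prop:integral}, and put $\tau:=p/s$. Separating variables in \eqref{eq:ODE} shows that $\xi(q(x))=x$ on $[0,\frac12]$, where $\xi$ is formed with this $\tau$. For $x=\frac12$ this is \eqref{eq:length}, so $\tau=\tau(s)$. For $x=a$ it gives $a=\xi(p)$. Since $u(a)=0$, we conclude that $u=U_s$.

By \eqref{eq:linear} and \eqref{eq:length} we have $\sqrt{\theta\delta}\le4s$, so $\tau(s)\to1$ as $s\to0$. Then $K,H\to0$ by \eqref{eq:linear}, and $P\le2s\sqrt{\tau\delta}\to0$. Finally, \eqref{eq:eprime} follows from Lemma \ref{lem:identities}, because $L$ is constant along the curve.
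\end{proof}

The formula for $\hh(s)$ is that of \cite[Proposition 4.1]{Mu26}, and the parameter $b$ used there is $\theta$ times ours. In particular, \eqref{eq:hM} reads
\begin{equation}\label{eq:hM2}
 h_{\rm M}(\theta)=\frac1{\sqrt\theta}\sup_{s>0,\ 0<\tau<1}H(s,\tau).
\end{equation}
This bound uses neither the constraint \eqref{eq:length} nor the energy bound of Proposition \ref{prop:upper}.

\section{The optimal existence threshold}\label{sec:threshold}

Uniqueness for cone obstacles was obtained in \cite{Yo21} by showing that the height is monotone along the whole family of candidates. We need monotonicity of $\hh$ only where $\ee\le\min\{\theta,c_0^2\}$. We first show that this condition forces $s<2$ and $\tau>\frac12$, and then prove monotonicity in that region.

\subsection{Candidates of low energy}

\begin{lemma}\label{lem:tau}
If $K+P\le L$ at $(s,\tau)$, then $\tau>\frac12$.
\end{lemma}

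\begin{proof}
We have $\sqrt b\,G(p)<K\le L-P=G(p)/\sqrt b$. Hence $b<1$.
\end{proof}

\begin{lemma}\label{lem:s}
If $s\ge2$ and $\frac12\le\tau<1$, then $4L(K+P)>c_0^2$.
\end{lemma}

\begin{proof}
Put $\gamma:=s\,g(s)$ and $R:=G(s)/\gamma$.

\claim{1} $R>3$ and $\frac{c_0}2\le\gamma(R+\frac56)$.
\smallskip

Since $G(s)\ge\int_0^s(1+q^2)^{-3/2}\dd q=s/\sqrt{1+s^2}$, we have $R\ge(1+s^2)^{3/4}\ge5^{3/4}>3$. For $q\ge s$ we have $q/\sqrt{1+q^2}\ge s/\sqrt{1+s^2}$, and therefore
\[
 \frac{c_0}2-G(s)=\int_s^\infty g(q)\dd q\le\frac{\sqrt{1+s^2}}s\int_s^\infty\frac{q}{(1+q^2)^{7/4}}\dd q=\frac23\,\frac{1+s^2}{s^2}\,\gamma\le\frac56\gamma .
\]

\claim{2} $L(K+P)\ge\gamma^2(R+\alpha)(R+\beta)$, where $\alpha:=\delta+\frac13\delta^2$ and $\beta:=2-\delta-\frac{23}{15}\delta^2$.
\smallskip

On $[p,s]$ we substitute $q=s(1-\delta t)$, so that $W(q)=bt$. We abbreviate $g_t:=g(s(1-\delta t))$. Using $G(p)=G(s)-s\delta\int_0^1g_t\dd t$ and $\delta/b=\tau$, we find
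\begin{align*}
 \sqrt b\,L&=G(s)+s\int_0^1g_t\,\delta\,(t^{-1/2}-1)\dd t,\\
 \frac{K+P}{\sqrt b}&=G(s)+s\int_0^1g_t\,\big(\delta t^{1/2}-\delta+\tau t^{-1/2}\big)\dd t .
\end{align*}
In both integrals the factor multiplying $g_t$ is nonnegative, since $\tau\ge\delta$. As $p\ge1$, the function $g$ is convex on $[p,s]$. Hence $g_t\ge g(s)(1+m(s)\delta t)\ge g(s)(1+2\delta t)$. It remains to compute
\begin{align*}
 \int_0^1(1+2\delta t)\,\delta\,(t^{-1/2}-1)\dd t&=\delta+\tfrac13\delta^2=\alpha,\\
 \int_0^1(1+2\delta t)\big(\delta t^{1/2}-\delta+\tau t^{-1/2}\big)\dd t&=\big(2-\tfrac73\delta\big)+2\delta\big(\tfrac23-\tfrac{23}{30}\delta\big)=\beta ,
\end{align*}
and to multiply the two resulting inequalities. This proves Claim 2.

Because $\delta\le\frac12$, we have $\beta\ge\frac{67}{60}>\frac{11}{10}$ and $\alpha+\beta-\frac53=\frac13-\frac65\delta^2>0$. With $R>3$ we obtain
\begin{align*}
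 (R+\alpha)(R+\beta)-\big(R+\tfrac56\big)^2&=R\big(\tfrac13-\tfrac65\delta^2\big)+\alpha\beta-\tfrac{25}{36}\\
 &>1-\tfrac{18}5\delta^2+\tfrac{11}{10}\big(\delta+\tfrac13\delta^2\big)-\tfrac{25}{36}.
\end{align*}
The last expression is concave in $\delta$. It equals $\frac{11}{36}$ at $\delta=0$ and $\frac{17}{360}$ at $\delta=\frac12$, so it is positive on $[0,\frac12]$. Claims 1 and 2 now give $L(K+P)>c_0^2/4$.
\end{proof}

\subsection{Monotonicity of the height}

\begin{lemma}\label{lem:jacobian}
If $0<s\le2$ and $\frac12\le\tau<1$, then $\partial_sH>0$ and
\[
 J:=\partial_\tau L\,\partial_sH-\partial_sL\,\partial_\tau H>0 .
\]
\end{lemma}

\begin{proof}
Let $\nu:=2-m(s)\ge0$ and $\varphi(q):=q\,g(q)$, so that $\varphi'=(1-m)g$.

\claim{1} $0<s\,\partial_sL<L$.
\smallskip

By \eqref{eq:yform},
\[
 \partial_sL=\sqrt\tau\int_0^1\frac{\varphi'(sy)}{\sqrt{1-\max\{y,\tau\}}}\dd y .
\]
The upper bound follows from $\varphi'<g$ on $(0,\infty)$. For the lower bound, note that
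\[
 \varphi'(q)=\big(1-\tfrac32q^2\big)(1+q^2)^{-9/4}\ge-\tfrac14,
\]
because $(1+q^2)^2-4(\frac32q^2-1)=(q^2-2)^2+1>0$. Since $\int_0^1\varphi'(sy)\dd y=g(s)$, we get
\[
 \frac{\partial_sL}{\sqrt\tau}=\frac{g(s)}{\sqrt\delta}+\int_\tau^1\varphi'(sy)\Big(\frac1{\sqrt{1-y}}-\frac1{\sqrt\delta}\Big)\dd y\ge\frac{g(s)}{\sqrt\delta}-\frac{\sqrt\delta}4 .
\]
This is positive, as $g(s)\ge5^{-5/4}>\frac18\ge\frac\delta4$.

\claim{2} $s\,\partial_sH>\nu H$.
\smallskip

By \eqref{eq:yform} and the monotonicity of $m$,
\[
 s\,\partial_sH=\sqrt\tau\,s^2\int_\tau^1\big(2-m(sy)\big)\frac{y\,g(sy)}{\sqrt{1-y}}\dd y>\nu H .
\]

\claim{3} $\tau\,\partial_\tau H\le\frac\nu2H$.
\smallskip

Let $\mu:=(1-m(p))_+\in[0,1]$. For $q\ge p$ we have $q\varphi'(q)/\varphi(q)=1-m(q)\le\mu$. Since $s\le2p$, this gives $\varphi\le2^\mu\varphi(p)\le(1+\mu)\varphi(p)$ on $[p,s]$. Consequently
\[
 H=\sqrt\tau\,s\int_\tau^1\frac{\varphi(sy)}{\sqrt{1-y}}\dd y\le2\sqrt{\tau\delta}\,s\,(1+\mu)\varphi(p),
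\]
and, using $\tau\ge\delta$,
\[
 \tau\,\partial_\tau H=\frac H2-\frac{\tau^{3/2}s\,\varphi(p)}{\sqrt\delta}\le\frac H2\Big(1-\frac{\tau}{\delta(1+\mu)}\Big)\le\frac H2\,\frac\mu{1+\mu}.
\]
It remains to see that $\mu/(1+\mu)\le\nu$. This is clear if $\mu=0$. If $\mu>0$, then $x:=p^2<\frac23$ and
\[
 \nu-\frac\mu{1+\mu}\ge2-m(2p)-\frac\mu{1+\mu}=\frac{2-2x}{1+4x}-\frac{2-3x}{4-x}=\frac{14x^2-15x+6}{(1+4x)(4-x)} .
\]
The numerator has negative discriminant and is therefore positive. This proves Claim 3.

Claim 2 shows that $\partial_sH>0$. The three claims and $\tau\,\partial_\tau L>L/2$ give
\[
 s\tau J=(\tau\,\partial_\tau L)(s\,\partial_sH)-(s\,\partial_sL)(\tau\,\partial_\tau H)>\frac L2\,\nu H-L\,\frac\nu2H=0 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:branch}
Let $\theta>0$ and $M:=\min\{\theta,c_0^2\}$. There is $s_*\in(0,2)$ such that
\[
 \ee<M\ \text{ on }(0,s_*),\qquad \ee(s_*)=M,\qquad \ee>M\ \text{ on }(s_*,\infty).
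\]
Moreover, $\tau(s_*)>\frac12$, and $\hh$ is an increasing bijection from $(0,s_*]$ onto $(0,\hh(s_*)]$.
\end{prop}

\begin{proof}
Suppose that $\ee(s)\le M$. By \eqref{eq:length} we have $\theta=4L^2$ and $\ee(s)=4L(K+P)$. So $\ee(s)\le\theta$ and Lemma \ref{lem:tau} give $\tau(s)>\frac12$. Then $\ee(s)\le c_0^2$ and Lemma \ref{lem:s} give $s<2$. Since $\tau'(s)=-\partial_sL/\partial_\tau L$, Lemma \ref{lem:jacobian} yields
\[
 \sqrt\theta\,\hh'(s)=\frac J{\partial_\tau L}>0,
\]
and $\ee'(s)>0$ by \eqref{eq:eprime}.

Now $\ee(s)\to0$ as $s\to0$, and $\ee(2)>M$ by what we have just shown. So there is a smallest $s_*\in(0,2)$ with $\ee(s_*)=M$. As $\ee'(s_*)>0$, we have $\ee>M$ immediately to the right of $s_*$. At a first return to the level $M$ we would have $\ee'\le0$, which is impossible. Hence $\ee>M$ on $(s_*,\infty)$. The last assertion follows from $\hh'>0$ on $(0,s_*]$ and $\hh(s)\to0$ as $s\to0$.
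\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $M$ and $s_*$ be as in Proposition \ref{prop:branch} and set $h_*(\theta):=\hh(s_*)$. For $h\le h_*(\theta)$ let $u_{\theta,h}:=U_s$, where $s$ is the unique element of $(0,s_*]$ with $\hh(s)=h$. By Corollary \ref{cor:sym}, the problems in $\A(h)$ and $\As(h)$ have the same minimizers and the same infimum $I$. By Proposition \ref{prop:upper}, $I\le M$.

\claim{1} If $u$ is a nonconstant minimizer, then $h\le h_*(\theta)$ and $u=u_{\theta,h}$.
\smallskip

By Proposition \ref{prop:candidates} we have $u=U_s$ with $\hh(s)=h$ and $\ee(s)=I\le M$. Proposition \ref{prop:branch} gives $s\le s_*$, and the claim follows.

\claim{2} $I<M$ if and only if $h<h_*(\theta)$. In this case $u_{\theta,h}$ is the only minimizer.
\smallskip

If $h<h_*(\theta)$, then $I\le\E(u_{\theta,h})<M$ by Proposition \ref{prop:branch}. Conversely, let $I<M$. Proposition \ref{prop:exist} provides a minimizer, and no minimizer is constant because $I<\theta$. By Claim 1 we have $h\le h_*(\theta)$, and $u_{\theta,h}$ is the only minimizer. Its energy is less than $\ee(s_*)$, so $h\ne h_*(\theta)$.

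Finally, let $h\ge h_*(\theta)$. Then $I=M$ by Claim 2. The constant $h$ has energy $\theta$, so it is a minimizer if and only if $\theta\le c_0^2$. If $h=h_*(\theta)$, then $\E(u_{\theta,h})=\ee(s_*)=M$, so $u_{\theta,h}$ is a minimizer. By Claim 1 there are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) The system \eqref{eq:system} says that $\tau=\tau(s)$ and $\ee(s)=M$. By Proposition \ref{prop:branch} its only solution is $(s_*,\tau(s_*))$, and this point lies in $(0,2)\times(\frac12,1)$. The formula for $h_*(\theta)$ is its definition. Since $\partial_sH(s_*,\tau_*)>0$ by Lemma \ref{lem:jacobian}, the function $H$ is not maximal at $(s_*,\tau_*)$. So \eqref{eq:hM2} gives $h_*(\theta)<h_{\rm M}(\theta)$.

(ii) We use that $\inf_{\A(h)}\E<\min\{\theta,c_0^2\}$ if and only if $h<h_*(\theta)$. Fix $\theta_1$, and let $u:=u_{\theta_1,h_*(\theta_1)}$. Then $\mathcal E_{\theta_1}(u)=\min\{\theta_1,c_0^2\}$ and $0<|\{u>0\}|<1$. If $\theta_1<\theta_2\le c_0^2$, then
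\[
 \mathcal E_{\theta_2}(u)=\theta_1+(\theta_2-\theta_1)|\{u>0\}|<\theta_2 .
\]
If $c_0^2\le\theta_2<\theta_1$, then $\mathcal E_{\theta_2}(u)<\mathcal E_{\theta_1}(u)=c_0^2$. In both cases $h_*(\theta_1)<h_*(\theta_2)$.

(iii) The maximum $C_\infty$ exists and is positive, because $0<\frac{c_0}2-G(\sigma)=O(\sigma^{-3/2})$. The function $u:=U_{s_*}$ satisfies $\B(u)\ge4G(s_*)^2$ by the Cauchy-Schwarz inequality. Since $|u'|<s_*$ on $(0,1)$, we also have $|\{u>0\}|>2h_*(\theta)/s_*$. Hence
\[
 c_0^2=\E(u)>4G(s_*)^2+\frac{2\theta h_*(\theta)}{s_*},
\]
which gives $\theta h_*(\theta)<C_\infty$.

For the lower bound let $h:=C_\infty/(\theta+c_0^2)$, and let $\sigma$ attain the maximum defining $C_\infty$. Then $x:=2h/\sigma=(c_0^2-4G(\sigma)^2)/(\theta+c_0^2)$ lies in $(0,1)$, and
\[
 4G(\sigma)^2=c_0^2-(\theta+c_0^2)x<(c_0^2-\theta x)(1-x).
\]
By \eqref{eq:vsigma} this means $\E(v_\sigma)<c_0^2$. Hence $h<h_*(\theta)$.

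(iv) Let $\theta\le c_0^2$ and evaluate all functions at $(s_*,\tau_*)$. As $W\le b<1$, we have $G(s_*)\le L=\sqrt\theta/2$, so $s_*\to0$ as $\theta\to0$. Therefore the ratio of the two sides of each inequality in \eqref{eq:linear} tends to $1$. By \eqref{eq:system} we have $K=L-P$, and so
\[
 \frac{(1-\tau_*)(2+\tau_*)}{3\tau_*^2}\to1 .
\]
The left side is a strictly decreasing function of $\tau_*\in(0,1]$ that equals $1$ at $\tau_0$. Hence $\tau_*\to\tau_0$. Using \eqref{eq:linear} once more, we obtain
\[
 \frac{h_*(\theta)}{\sqrt\theta}=\frac H{4L^2}\to\frac{(2+\tau_0)(1-\tau_0)^{3/2}}{6\sqrt{\tau_0}\,(2-\tau_0)^2}.\qedhere
\]
\end{proof}

\begin{remark}
For $\theta>c_0^2$ the minimizers do not degenerate as $h\uparrow h_*(\theta)$. Their slopes stay below $2$, and a minimizer still exists at $h=h_*(\theta)$. Existence is lost because beyond this height the competitors $v_\sigma$, whose ends become vertical as $\sigma\to\infty$, undercut every fixed graph.
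\end{remark}

\begin{thebibliography}{99}

\bibitem{DD} A.~Dall'Acqua and K.~Deckelnick, \textit{An obstacle problem for elastic graphs}, SIAM J. Math. Anal. \textbf{50} (2018), 119--137.

\bibitem{DMOY} A.~Dall'Acqua, M.~M\"uller, S.~Okabe and K.~Yoshizawa, \textit{An obstacle problem for the $p$-elastic energy}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No. 145.

\bibitem{DG} K.~Deckelnick and H.-Ch.~Grunau, \textit{Boundary value problems for the one-dimensional Willmore equation}, Calc. Var. Partial Differential Equations \textbf{30} (2007), 293--314.

\bibitem{DKV} S.~Dipierro, A.~Karakhanyan and E.~Valdinoci, \textit{A free boundary problem driven by the biharmonic operator}, Pure Appl. Anal. \textbf{2} (2020), 875--942.

\bibitem{GM} H.-Ch.~Grunau and M.~M\"uller, \textit{A biharmonic analogue of the Alt-Caffarelli problem}, Math. Ann. \textbf{390} (2024), 5259--5297.

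\bibitem{Mi} T.~Miura, \textit{Polar tangential angles and free elasticae}, Math. Eng. \textbf{3} (2021), Paper No. 034.

\bibitem{Mu21} M.~M\"uller, \textit{The elastic flow with obstacles: small obstacle results}, Appl. Math. Optim. \textbf{84} (2021), S355--S402.

\bibitem{Mu26} M.~M\"uller, \textit{An Alt-Caffarelli problem for elastic graphs}, preprint (2026), arXiv:2610.34447.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \textit{Isoperimetric inequalities in mathematical physics}, Princeton University Press, 1951.

\bibitem{Ta} G.~Talenti, \textit{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Yo21} K.~Yoshizawa, \textit{A remark on elastic graphs with the symmetric cone obstacle}, SIAM J. Math. Anal. \textbf{53} (2021), 1857--1885.

\bibitem{Yo25} K.~Yoshizawa, \textit{Obstacle problems for the elastic flow and related topics}, preprint (2025), arXiv:2512.21802.

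\end{thebibliography}

\end{document}
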